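\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}
\usepackage[boxed]{algorithm2e}
\usepackage{hyperref}

\DeclareMathOperator{\thr}{thr}
\newcommand{\Ostar}[1]{\mathcal{O}^*\left(#1\right)}
\newcommand{\act}{\mathcal{S}}
\newcommand{\TSS}{\textsc{Target Set Selection}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A Short Proof that Target Set Selection with Bounded Thresholds Is Solvable Faster than $2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is about the \TSS{} problem. Every vertex of an $n$-vertex graph has a threshold, and it turns active as soon as that many of its neighbours are active. One has to decide whether activating at most $k$ vertices at the start can result in at least $\ell$ active vertices. Bliznets and Sagunov proved that if no threshold exceeds a constant $t$, then this takes $\Ostar{(2-\epsilon_t)^n}$ time for some $\epsilon_t>0$. Their algorithm has two stages of branching followed by a dynamic program.

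We give a short and elementary proof of their theorem. The algorithm is a single backtracking search through a subset-closed family of vertex sets, and the analysis consists of one minimality argument and one counting argument. The new algorithm also needs only polynomial space, and it improves $\epsilon_t$ from $4^{-t}/\mathrm{poly}(t)$ to $2^{-t}/\mathrm{poly}(t)$.
\end{abstract}

\section{Introduction}

An instance of \TSS{} consists of a graph $G$, a \emph{threshold function} $\thr\colon V(G)\to\mathbb{N}\cup\{0\}$ and integers $k,\ell$. We may activate up to $k$ vertices of our choice, the \emph{target set}. After that, any vertex $v$ with at least $\thr(v)$ active neighbours turns active too, and no vertex is ever deactivated. The task is to end up with $\ell$ or more active vertices. The case $\ell=|V(G)|$ is known as \textsc{Perfect Target Set Selection}.

The problem models the spread of a product or an opinion through a social network~\cite{KKT}, and it stays hard when thresholds are small. Already for thresholds at most two, the minimum size of a target set is hard to approximate~\cite{Chen}, and so is the maximum number of active vertices~\cite{BCNS}. Polynomial-time algorithms exist for restricted graphs, such as those of bounded treewidth~\cite{BHLN}.

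On general graphs, trying all target sets takes $\Ostar{2^n}$ time. The main theorem of Bliznets and Sagunov~\cite[Section~3.1]{BS} improves this to $\Ostar{(2-\epsilon_t)^n}$ when all thresholds are at most $t$. Their algorithm first branches until the undecided vertices are few or induce a graph of bounded degree. In the latter case it guesses a minimal partial vertex cover of that graph and simulates the activation process of the still unknown target set round by round, branching whenever information is missing. Finally, a dynamic program finds a target set that agrees with all the guesses. We know of no other proof of this theorem. In particular, we know of no way to derive it from the recently announced subexponential algorithms for \textsc{3-SAT}~\cite{Claude,OpenAI}: the direct encoding of an activation order takes $\Theta(n\log n)$ variables.

\medskip
\textbf{Our results.}
We reprove the theorem of Bliznets and Sagunov with a deterministic algorithm, for all $t$, $k$ and $\ell$. (The other results of~\cite{BS} are separate from this theorem and are not treated here.) We define a family of \emph{lean} vertex sets. It depends only on $G$ and $t$ and is closed under taking subsets, so it can be listed by backtracking. Then we show that
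\begin{itemize}
\item every graph has at most $(2-\epsilon_t)^n$ lean sets (Theorem~\ref{thm:count});
\item to solve \TSS{} it is enough to inspect the lean sets (Lemma~\ref{lem:lean}).
\end{itemize}
The activation process is only ever run on a completely known set, so there is nothing to guess about it and nothing to reconstruct afterwards. The proofs use no outside results. Table~\ref{tab:compare} compares the two algorithms.

\begin{table}[!ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Method & $\epsilon_t$ & Space & Reference\\
\hline
branching, dynamic programming & $\Theta(4^{-t}/t^3)$ & exponential & \cite{BS}\\
listing lean sets & $2^{-t}/(48t^4)$ & polynomial & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Algorithms for thresholds at most $t$. The first value of $\epsilon_t$ is obtained by expanding the final bound in Section~3.1 of the arXiv version of~\cite{BS}. We have not optimized constants, and for small $t$ the bound of~\cite{BS} is the better one.}
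\label{tab:compare}
\end{table}

Several ingredients come from earlier work. The plan of listing a subset-closed family by depth-first search, and bounding its size through disjoint closed neighbourhoods, is the one Cygan, Pilipczuk and Wojtaszczyk~\cite[Section~4]{CPW} used for irredundant sets. Lean sets are a threshold analogue of those. Related counts for graphs of bounded degree are due to Bj\"orklund et al.~\cite{BHKK}. Removing stars to reach bounded degree, and then saving on closed neighbourhoods, appears in~\cite{BS} in the form of branching rules. Counting only the active vertices outside the target set is the \emph{open influence} objective of Bazgan et al.~\cite{BCNS}. What we add is the observation that minimal sets for this objective are lean, and the bound on the number of lean sets.

\section{Preliminaries}

\subsection{Notation and problem definition}

Graphs are simple and undirected, and $n=|V(G)|$. We write $N[v]$ for the set consisting of $v$ and its neighbours in $G$, and $N_H[v]$ for the same set in a subgraph $H$. The $\mathcal{O}^*$ notation hides factors polynomial in the input size.

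Call a set $C\subseteq V(G)$ \emph{closed} if every vertex $v\notin C$ has fewer than $\thr(v)$ neighbours in $C$. The activation process starts from a set $X$ and keeps adding the vertices that violate this condition, until it reaches a closed set. This set is denoted by $\act(X)$ and is computable in polynomial time. The process can never leave a closed set that contains $X$. Hence
\begin{center}
\emph{$\act(X)$ is contained in every closed set that contains $X$.}
\end{center}
In particular, $X\subseteq Y$ implies $\act(X)\subseteq\act(Y)$. In this notation the problem reads as follows.

\medskip
\noindent
\begin{tabularx}{\textwidth}{@{\hspace{\parindent}}lX}
\multicolumn{2}{@{\hspace{\parindent}}l}{\TSS}\\
\textbf{Input:} & A graph $G$, a threshold function $\thr$ on it, and integers $k,\ell$.\\
\textbf{Question:} & Does some set $X$ of at most $k$ vertices satisfy $|\act(X)|\ge\ell$?
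\end{tabularx}

\subsection{Lean sets}

Fix an integer $t\ge1$. Thresholds play no role in this subsection.

\begin{definition}
A vertex $w$ is \emph{light} for a set $X\subseteq V(G)$ if $|N[w]\cap X|\le t$. The set $X$ is \emph{lean} if every $x\in X$ has a neighbour $u\notin X$ such that both $x$ and $u$ are light for $X$.
\end{definition}

Every subset of a lean set is lean, since each remaining vertex $x$ can keep the same neighbour $u$.

\begin{theorem}\label{thm:count}
Every $n$-vertex graph $G$ has at most $(2-\epsilon_t)^n$ lean sets, where $\epsilon_t=2^{-t}/(48t^4)$.
\end{theorem}

\begin{proof}
Let $X$ be a uniformly random subset of $V(G)$, and let $p$ be the probability that $X$ is lean.

Take a maximal collection of vertex-disjoint stars in $G$, not necessarily induced, with $2t-1$ leaves each. Let $m$ be their number and $D$ the set of their $2tm$ vertices. For each star, with probability $\frac12\cdot\frac12$ the set $X$ contains the centre and at least $t$ of the leaves. In that case the centre is not light, so $X$ is not lean. The stars are disjoint, so $p\le(3/4)^m$, and since $(3/4)^5<1/4$,
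\begin{equation}\label{eq:stars}
p^5\le 4^{-m}.
\end{equation}

Let $H$ be obtained from $G$ by deleting all edges with an endpoint in $D$. By maximality of the collection, all degrees in $H$ are at most $2t-2$. So at most $4t^2$ vertices lie within distance two of any given vertex in $H$, and we can greedily pick $r\ge n/(4t^2)$ vertices $v_1,\dots,v_r$ whose sets $N_H[v_i]$ are pairwise disjoint. Let $T_i$ consist of $v_i$ and $t$ of its neighbours in $H$, or all of them if there are fewer than $t$. Let $Z$ be the number of indices $i$ with $T_i\subseteq X$. The sets $T_i$ are disjoint and have size at most $t+1$, so
\begin{equation}\label{eq:mean}
\mathbb{E}\left[2^{-Z}\right]=\prod_{i=1}^r\left(1-\tfrac12\cdot2^{-|T_i|}\right)\le\left(1-2^{-t-2}\right)^{n/(4t^2)}.
\end{equation}

We claim that $Z\le t|D|$ whenever $X$ is lean. Indeed, let $T_i\subseteq X$. Then $v_i$ is light, so $|T_i|\le t$, which means that $T_i=N_H[v_i]$. Also, $v_i$ has a light neighbour $u\notin X$ in $G$. As $u\notin N_H[v_i]$, the edge $v_iu$ was deleted, so one of its endpoints lies in $D$. Thus $v_i\in N[w]\cap X$ for some light vertex $w\in D$. Each light $w$ accounts for at most $t$ indices $i$ in this way, and the claim follows.

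By the claim and~\eqref{eq:stars}, every lean $X$ has $2^{-Z}\ge4^{-t^2m}\ge p^{5t^2}$. Therefore $\mathbb{E}[2^{-Z}]\ge p\cdot p^{5t^2}\ge p^{6t^2}$. Comparing this with~\eqref{eq:mean}, and using $(1-y)^a\le1-ay$ for $a,y\in(0,1)$, we get
\[
p\le\left(1-2^{-t-2}\right)^{n/(24t^4)}\le\left(1-\frac{2^{-t-2}}{24t^4}\right)^n=\left(1-\frac{\epsilon_t}{2}\right)^n.
\]
The number of lean sets is $2^np$, so the proof is complete.
\end{proof}

The value of $\epsilon_t$ in Theorem~\ref{thm:count} is optimal up to a factor polynomial in $t$. In a disjoint union of cliques of size $t+1$, any set that contains no whole clique is lean, and there are $(2^{t+1}-1)^{n/(t+1)}=(2-\Theta(2^{-t}/t))^n$ such sets.

\section{Algorithm for bounded thresholds}

We can now derive the theorem of Bliznets and Sagunov. Assuming $t\ge1$ loses nothing, as thresholds bounded by $0$ are also bounded by $1$.

\begin{theorem}\label{thm:main}
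For every integer $t\ge1$, a deterministic algorithm solves the instances of \TSS{} in which no threshold exceeds $t$ in $\Ostar{(2-\epsilon_t)^n}$ time and polynomial space, where $\epsilon_t=2^{-t}/(48t^4)$.
\end{theorem}

Listing the inclusion-minimal solutions would be too slow: an edgeless graph with unit thresholds and $k=\ell=n/2$ has $\binom{n}{n/2}$ of them. The trouble comes from vertices that activate nothing but themselves, so we leave those to be added at the end. Call a set $X\subseteq V(G)$ \emph{good} if
\[
|X|\le k\qquad\text{and}\qquad|\act(X)|-|X|\ge\ell-k.
\]

\begin{lemma}\label{lem:lean}
Suppose that $\ell\le n$ and no threshold exceeds $t$. Then the instance has a solution if and only if some lean set is good.
\end{lemma}

\begin{proof}
Let $X$ be good. While $|X|<k$ and $\act(X)\ne V(G)$, add to $X$ any vertex outside $\act(X)$. Each step increases $|X|$ by one and $|\act(X)|$ by at least one, so $X$ stays good. At the end $|X|=k$ or $|\act(X)|=n$. In both cases $|\act(X)|\ge\ell$, so $X$ is a solution.

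Conversely, suppose that a solution exists. Every solution is good, so we can take a good set $X$ of minimum size. We show that $X$ is lean. Let $x\in X$ and $C=\act(X\setminus\{x\})$. Since $X$ is good and $X\setminus\{x\}$ is not,
\[
|C|-(|X|-1)<\ell-k\le|\act(X)|-|X|,
\]
that is, $|C|+1<|\act(X)|$. So the set $C\cup\{x\}$ contains $X$ but not all of $\act(X)$, and hence it is not closed. On the other hand, $C$ is closed. It follows that $x\notin C$, and that some vertex $u\notin C\cup\{x\}$ has more neighbours in $C\cup\{x\}$ than in $C$. This $u$ is a neighbour of $x$, and $u\notin X$.

Both $x$ and $u$ lie outside the closed set $C$, so each of them has at most $t-1$ neighbours in $C$. As $X\subseteq C\cup\{x\}$, both are light for $X$.
\end{proof}

\begin{figure}[!ht]
\centering
\begin{algorithm}[H]
\TitleOfAlgo{$\texttt{search}(X)$}
\SetAlgoVlined
\DontPrintSemicolon
\lIf{$X$ is not lean}{\Return}
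\lIf{$X$ is good}{answer ``yes'' and halt}
\ForEach{vertex $v$ that comes after all vertices of $X$}{
  $\texttt{search}(X\cup\{v\})$\;
}
\end{algorithm}
\caption{Backtracking through the lean sets.}
\label{fig:search}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell>n$, answer ``no''. Otherwise order the vertices arbitrarily, call $\texttt{search}(\emptyset)$ from Figure~\ref{fig:search}, and answer ``no'' if this call returns.

Subsets of lean sets are lean. So, unless it has already halted, the search reaches every lean set by adding its vertices in increasing order. By Lemma~\ref{lem:lean} the answer is correct, and the proof of the lemma turns the good set that was found into a solution in polynomial time.

No set is visited twice, and only lean sets make recursive calls, at most $n$ each. By Theorem~\ref{thm:count} there are at most $1+n(2-\epsilon_t)^n$ calls. Each of them does a polynomial amount of work, and the depth of the recursion is at most $n$. This gives both the time and the space bound.
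\end{proof}

\end{document}
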